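\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\d{\,{\rm d}}

\title[Explicit excess charge bound in M\"uller theory]{An explicit bound on the excess charge in M\"uller density-matrix-functional theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in spinless M\"uller theory a nucleus of arbitrary charge $Z$ binds fewer than $Z+10$ electrons. This gives a numerical value to the universal constant in a theorem of Frank, Nam and Van Den Bosch. The proof rests on a localization of the exchange energy without error term and on a differential inequality for moments of the density outside a ball.
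\end{abstract}

\maketitle

\section{Introduction}

Atoms in nature accept very few electrons beyond neutrality. The ionization conjecture asks for a corresponding bound $N\le Z+C$ on the number $N$ of electrons bound by a nucleus of charge $Z$, ideally with $C=1$. In Thomas--Fermi theory one can take $C=0$ \cite{LieSim}, and in Thomas--Fermi--von Weizs\"acker theory Benguria and Lieb obtained an explicit $C$ from the maximum principle \cite{BenLie}. For models which contain the Pauli principle, the results assert the existence of a universal constant. They are due to Solovej for reduced and full Hartree--Fock theory \cite{Sol91,Sol03} and to Frank, Nam and Van Den Bosch for M\"uller theory \cite{FNV}. A recent preprint \cite{OpenAI} treats Schr\"odinger theory. Our aim is a small numerical value of $C$ in M\"uller theory, valid for every $Z$.

We work in the setting of \cite{FNV}. The state of the electrons is an operator $0\le\gamma\le1$ on $L^2(\R^3)$ with density $\rho_\gamma(x)=\gamma(x,x)$, and its M\"uller energy \cite{Mul} is
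$$
\cE_Z^{\rm M}(\gamma)=\Tr(-\Delta\gamma)-\int\frac{Z\rho_\gamma(x)}{|x|}\d x+D(\rho_\gamma)-X(\gamma^{1/2}),
$$
where
$$
D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\d x\d y,\qquad
X(B)=\frac12\iint\frac{|B(x,y)|^2}{|x-y|}\d x\d y .
$$
For real numbers $N,Z>0$ let
$$
E_Z^{\rm M}(N)=\inf\big\{\cE_Z^{\rm M}(\gamma)\,\big|\,0\le\gamma\le1,\ \Tr\gamma=N,\ \Tr(-\Delta\gamma)<\infty\big\}.
$$

Frank, Lieb, Seiringer and Siedentop \cite{FLSS} showed that the infimum is attained when $N\le Z$. The main theorem of \cite{FNV} says that it can be attained only when $N\le Z+C$. A shorter proof was given in \cite{FNV2}, Kehle extended the result to the functionals between M\"uller and Hartree--Fock theory \cite{Keh}, and molecules are considered in \cite{Got}. These works use Solovej's iterated comparison with Thomas--Fermi theory. As far as we know, no value of $C$ has been published. Our main result is

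\begin{theorem}[Ionization bound]\label{thm:main}
Let $Z>0$. If $E_Z^{\rm M}(N)$ has a minimizer, then
$$
N<Z+10 .
$$
\end{theorem}

With $q$ spin states the bound becomes $N<Z+10q$; see the end of Section~\ref{sec:main}. We do not expect $10$ to be optimal, and we have been able neither to prove nor to disprove $N\le Z+1$. For light atoms the next theorem is stronger. It sharpens the a-priori bound $N\le2Z+C(Z^{2/3}+1)$ of \cite{FNV} and shows, for instance, that a proton cannot bind three electrons.

\begin{theorem}[Lieb-type bound]\label{thm:lieb}
Let $Z>0$. If $E_Z^{\rm M}(N)$ has a minimizer, then $N<2Z+\frac12$.
\end{theorem}

We make no comparison with the Thomas--Fermi minimizer. The ingredients of the proof, and their origins, are as follows.
\begin{enumerate}
\item The exchange term produces no error in the IMS formula (Lemma~\ref{lem:ims}), whereas the formula in \cite{FNV} contains an exchange error. The underlying inequality is known in quantum information theory as the monotonicity of the Wigner--Yanase skew information under selective measurements; see \cite{Tak}. It allows us to use the Benguria--Lieb method of multiplying the equation by a weight \cite{Lie}, which had appeared to be unavailable in M\"uller theory \cite{FLSS,FNV}. The weight $|x|$ gives Theorem~\ref{thm:lieb}.
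\item Replacing the minimizer locally by a free Fermi gas gives an explicit upper bound on the mean-field potential (Lemma~\ref{lem:pot}). The argument imitates the maximum principle proof of the Sommerfeld bound in Thomas--Fermi theory \cite{LieSim}.
\item The weights $(|x|-r)_+^3$ give a differential inequality in $r$ for moments of the density (Lemma~\ref{lem:ode}). The Pauli principle enters through a reduction to one dimension, in the spirit of \cite{GGM}, and the sharp one-dimensional Lieb--Thirring inequality of Read and Schulz \cite{ReaSch}. If $N\ge Z+10$, we can follow the differential inequality from infinity to the nucleus, and we find that the atom is smaller than its kinetic energy permits.
\end{enumerate}

\emph{Convention.} We fix a minimizer $\gamma_0$ for $E^{\rm M}_Z(N)$ and denote its density by $\rho_0$. Radial functions on $\R^3$ are identified with functions of the radius.

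\section{Localization without exchange error}

Let $\cK$ be the cone of operators $\gamma\ge0$ with $\Tr((1-\Delta)\gamma)<\infty$. We use three facts from \cite{FLSS}, restated for the kinetic energy $-\Delta$.
\begin{itemize}
\item[(a)] The map $\gamma\mapsto X(\gamma^{1/2})$ is concave on $\cK$. Being homogeneous of degree one, it is also superadditive.
\item[(b)] The function $n\mapsto E^{\rm M}_Z(n)+n/16$ is convex and non-increasing.
\item[(c)] The density $\rho_0$ is radial.
\end{itemize}
For $\gamma\in\cK$ we set
$$
\cT(\gamma)=\Tr(-\Delta\gamma)-X(\gamma^{1/2})+\frac1{16}\Tr\gamma .
$$
The hydrogen bound $-(1-\eps)\Delta_x-\frac1{2|x-y|}\ge-\frac1{16(1-\eps)}$, applied to the kernel $\gamma^{1/2}(x,y)$ at fixed $y$, gives
\begin{equation}\label{eq:hydrogen}
\cT(\gamma)\ge\eps\Tr(-\Delta\gamma)-\frac{\eps}{16(1-\eps)}\Tr\gamma,\qquad 0\le\eps<1 .
\end{equation}

\begin{lemma}[IMS inequality]\label{lem:ims}
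Let $\chi_1,\chi_2$ be real Lipschitz functions with $\chi_1^2+\chi_2^2=1$. Then for all $\gamma\in\cK$,
$$
\cT(\chi_1\gamma\chi_1)+\cT(\chi_2\gamma\chi_2)\le\cT(\gamma)+\int\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)\rho_\gamma .
$$
\end{lemma}

\begin{proof}
By the Fefferman--de la Llave formula \cite{FefLla},
$$
X(B)=\frac1{2\pi}\int_0^\infty\frac{\d s}{s^5}\int_{\R^3}\d z\,\Tr(B^*P_{z,s}BP_{z,s}),
$$
where $P_{z,s}$ is multiplication by the indicator function of the ball with center $z$ and radius $s$. If $B=\sum_jb_j|u_j\rangle\langle v_j|$ is a singular value decomposition, then
\begin{align*}
\Tr(B^*PBP)&=\sum_{i,j}b_ib_j\langle u_i,Pu_j\rangle\langle v_j,Pv_i\rangle\\
&\le\frac12\sum_{i,j}b_ib_j\big(|\langle u_i,Pu_j\rangle|^2+|\langle v_i,Pv_j\rangle|^2\big).
\end{align*}
Hence $2X(B)\le X((BB^*)^{1/2})+X((B^*B)^{1/2})$. Taking $B=\chi_i\gamma^{1/2}$ and summing over $i$, we obtain
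$$
2X(\gamma^{1/2})\le\sum_iX\big((\chi_i\gamma\chi_i)^{1/2}\big)+\sum_iX\big((\gamma^{1/2}\chi_i^2\gamma^{1/2})^{1/2}\big).
$$
By superadditivity the last sum is at most $X(\gamma^{1/2})$. Therefore $X(\gamma^{1/2})\le\sum_iX((\chi_i\gamma\chi_i)^{1/2})$, and the lemma follows from the usual IMS formula for $-\Delta$.
\end{proof}

By (b), the function $n\mapsto E^{\rm M}_Z(n)+n/16$ has a subgradient $-\nu\le0$ at $n=N$. We define the mean-field potential
$$
\varphi(x)=\frac Z{|x|}-\int\frac{\rho_0(y)}{|x-y|}\d y-\nu .
$$

\begin{lemma}[Local minimality]\label{lem:local}
For every real, bounded Lipschitz function $g$,
\begin{equation}\label{eq:local1}
\cT(g\gamma_0g)\le\int\big(g^2\varphi+|\nabla g|^2\big)\rho_0 .
\end{equation}
If $g$ has compact support, then for every $E>0$ we also have
\begin{equation}\label{eq:local2}
\frac{E^{3/2}}{6\pi^2}\int\Big[g^2\Big(\varphi-\frac35E-\frac1{16}\Big)-|\nabla g|^2\Big]\le\int\big(g^2\varphi+|\nabla g|^2\big)\rho_0 .
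\end{equation}
\end{lemma}

\begin{proof}
The functional $\cF(\gamma)=\cT(\gamma)-\int\varphi\rho_\gamma$ is convex and homogeneous of degree one. By the choice of $\nu$, the operator $\gamma_0$ minimizes
$$
\cE^{\rm M}_Z(\gamma)+\Big(\frac1{16}+\nu\Big)\Tr\gamma=\cF(\gamma)+D(\rho_\gamma-\rho_0)-D(\rho_0)
$$
among all $\gamma\in\cK$ with $\gamma\le1$. Inserting $(1-t)\gamma_0+t\gamma$ and letting $t\to0$, we see that $\gamma_0$ also minimizes $\cF$ on this set.

Let $0\le\omega\le1$ be an operator with $g\omega g\in\cK$. For small $t>0$ put $\chi=\sqrt{1-tg^2}$. Then $0\le\chi\gamma_0\chi+tg\omega g\le1$, and so
$$
\cF(\gamma_0)\le\cF(\chi\gamma_0\chi)+t\cF(g\omega g).
$$
On the other hand, Lemma~\ref{lem:ims} gives
$$
\cF(\chi\gamma_0\chi)+t\cF(g\gamma_0g)\le\cF(\gamma_0)+t\int\frac{|\nabla g|^2}{1-tg^2}\rho_0 .
$$
We add the two inequalities, divide by $t$ and let $t\to0$. The result is
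$$
\cF(g\gamma_0g)\le\cF(g\omega g)+\int|\nabla g|^2\rho_0 .
$$
For $\omega=0$ this is \eqref{eq:local1}. Next let $\omega$ be the spectral projection of $-\Delta$ onto $[0,E]$. Then $g\omega g$ has density $\frac{E^{3/2}}{6\pi^2}g^2$ and kinetic energy $\frac{E^{3/2}}{6\pi^2}\int(\frac35Eg^2+|\nabla g|^2)$. Since $X\ge0$ and $\cT(g\gamma_0g)\ge0$, we obtain \eqref{eq:local2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lieb}]
The inequality $-\Delta\ge\operatorname{div}F-|F|^2$ with the vector field $F(x)=\frac{x-y}{4|x-y|}+\frac x{2|x|^2}$ gives
$$
-\Delta_x-\frac1{2|x-y|}+\frac1{16}\ge\frac1{4|x|^2}-\frac1{4|x|}.
$$
Thus $\cT(\gamma)\ge\frac14\int(|x|^{-2}-|x|^{-1})\rho_\gamma$. We use this in \eqref{eq:local1} with $g^2=\min\{\max\{|x|,1/n\},n\}$. Since $|\nabla g|^2\le g^2/(4|x|^2)$ and $\nu\ge0$, we find
$$
\iint\frac{g(x)^2\rho_0(x)\rho_0(y)}{|x-y|}\d x\d y\le\Big(Z+\frac14\Big)\int\frac{g^2\rho_0}{|x|}.
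$$
Let $n\to\infty$ and symmetrize the left side. As $|x|+|y|>|x-y|$ almost everywhere, we get $N^2/2<(Z+\frac14)N$.
\end{proof}

\section{Potential estimate}

The function $r\mapsto r\varphi(r)$ is $C^1$ and convex, because $(r\varphi)''=4\pi r\rho_0$. If it touches a barrier from below, it is therefore confined between the barrier and the tangent line. This makes \eqref{eq:local2} nearly as useful as a pointwise inequality.

\begin{lemma}[Sommerfeld-type bound]\label{lem:pot}
For all $r>0$,
$$
r\varphi(r)\le S(r):=4\cdot10^4\,r^{-3}+3r .
$$
\end{lemma}

\begin{proof}
The function $r^4(\varphi(r)-3)$ tends to zero as $r\to0$ and is negative for large $r$. If the lemma is false, it has a maximum $A>4\cdot10^4$ at some $r_*>0$. Put
$$
E=Ar_*^{-4},\qquad y(t)=E^{-1}t\,\big(\varphi(r_*t)-3\big).
$$
Then $y$ is convex, $y(1)=1$ and $y(t)\le t^{-3}$. Consequently $y'(1)=-3$ and $y(t)\ge4-3t$. Moreover, $4\pi\rho_0(r_*t)=Er_*^{-2}y''(t)/t$.

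Let $\chi(t)=(1-5|t-1|)_+$, with support $J=[\frac45,\frac65]$. For $g(x)=\chi(|x|/r_*)$, inequality \eqref{eq:local2} reads
\begin{multline}\label{eq:touch}
\frac{2\sqrt A}{3\pi}\int_J\Big[\chi^2\Big(Ety-\frac35Et^2+\frac{47}{16}t^2\Big)-\frac{25t^2}{r_*^2}\Big]\d t\\
\le\int_J\Big[\chi^2(Ey+3t)+\frac{25t}{r_*^2}\Big]y''\d t .
\end{multline}
Write $\langle f\rangle=\frac{15}2\int\chi^2f$. If $F'''=f$, then $\langle f\rangle=375(F(\frac65)-F(\frac45))-150F'(1)$. In particular,
$$
\langle t\rangle=1,\qquad\langle t^2\rangle=1.004,\qquad12\langle t^{-4}\rangle=12.5,\qquad12\langle t^{-8}\rangle<13.93 .
$$

On the left side of \eqref{eq:touch} we use $y\ge4-3t$, and on the right side $y\le t^{-3}$. Each of the functions $\Theta=\chi^2t^{-3}$ and $\Theta=\chi^2t$ is convex on $(0,1]$ and on $[1,\infty)$. Indeed, with $a=\frac45$ on the left half of $J$ and $a=\frac65$ on the right half, the second derivatives have the signs of $1-6\tau+6\tau^2$ and $1+2\tau$, where $\tau=1-a/t\in[-\frac15,\frac15]$. Since $t^{-3}-y$ is non-negative and vanishes at $t=1$, two integrations by parts give
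$$
\int\Theta y''\le12\int\Theta\,t^{-5}.
$$
Finally, $t\le6(t-\frac23)$ on $[\frac45,1]$ and $t\le9(\frac43-t)$ on $[1,\frac65]$. Taylor's formula at $t=1$ therefore yields
$$
\int_Jty''\le6\big(y(\tfrac23)-2\big)+9y(\tfrac43)<12.05 .
$$
After multiplication by $\frac{15}2$, inequality \eqref{eq:touch} thus implies
$$
\frac{2\sqrt A}{3\pi}\big(0.3856E+2.94-76r_*^{-2}\big)\le13.93E+37.5+2260\,r_*^{-2}.
$$
We have $r_*^{-2}=\sqrt{E/A}\le\sqrt E/200$, so the bracket is positive. Using $2\sqrt A/(3\pi)>42.4$ we arrive at
$$
2.4E+87\le27.5\sqrt E .
$$
This is impossible, since $4\cdot2.4\cdot87>27.5^2$.
\end{proof}

\section{Exterior moments}

\subsection{A weighted kinetic energy inequality}

Read and Schulz \cite{ReaSch} proved that for $0\le V\in L^{3/2}(\R)$ the negative eigenvalues $e_j$ of $-{\rm d}^2/{\rm d}z^2-V$ on $L^2(\R)$ satisfy
\begin{equation}\label{eq:LT}
\sum_j|e_j|\le L\int_\R V^{3/2},\qquad L=\frac4{3\sqrt3\,\pi}.
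\end{equation}
We need the following consequence.

\begin{lemma}\label{lem:WLT}
Let $r>0$ and $\delta(x)=(|x|-r)_+$. Let $W\ge0$ be radial with $\delta^3W$ bounded. If $\gamma\in\cK$ satisfies $\gamma\le1$ and $\rho_\gamma$ has compact support, then
$$
\Tr(-\Delta\,\delta^{3/2}\gamma\,\delta^{3/2})\ge\int\Big(\frac3{16}\delta-\frac{\delta^3}{2|x|^2}+\delta^3W\Big)\rho_\gamma-\frac{2L}5\int_r^\infty\delta^3W^{5/2}s^2\d s .
$$
\end{lemma}

\begin{proof}
Consider a compactly supported $H^1$ function $\psi=s^{-1}u(s)Y(x/s)$, where $s=|x|$ and $Y$ is a normalized spherical harmonic of degree $k$. Put $z=2\delta^{-1/2}$ and $v(z)=\delta^{3/4}u(s)$. The map $u\mapsto v$ is unitary from $L^2(r,\infty)$ to $L^2(0,\infty)$. The function $v$ vanishes near $z=0$, and we extend it by zero to $\R$. Integration by parts gives
\begin{align*}
\int|(\delta^{3/2}u)'|^2\d s&=\int\Big(\delta^3|u'|^2-\frac34\delta|u|^2\Big)\d s,\\
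\int|v'|^2\d z&=\int\Big(\delta^3|u'|^2-\frac{15}{16}\delta|u|^2\Big)\d s .
\end{align*}
With $V_k=\delta^3\big(W-(k^2+k+\frac12)s^{-2}\big)$ it follows that
$$
\int|\nabla(\delta^{3/2}\psi)|^2-\int\Big(\frac3{16}\delta-\frac{\delta^3}{2|x|^2}+\delta^3W\Big)|\psi|^2=\int\big(|v'|^2-V_k|v|^2\big)\d z .
$$
The quadratic form on the left is diagonal with respect to the spherical harmonics, and the compression of $\gamma$ to each sector lies between $0$ and $1$. By \eqref{eq:LT}, the trace of this form against $\gamma$ is at least
$$
-L\int_r^\infty\delta^3\sum_{k\ge0}(2k+1)\Big(W-\frac{k^2+k+\frac12}{s^2}\Big)_+^{3/2}\d s .
$$
The interval $[k^2,(k+1)^2]$ has length $2k+1$ and midpoint $k^2+k+\frac12$. By convexity, the sum is therefore at most $\int_0^\infty(W-t/s^2)_+^{3/2}\d t=\frac25s^2W^{5/2}$.
\end{proof}

\subsection{A differential inequality}

From now on we assume $N>Z$. Define
$$
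\d\mu(s)=4\pi s\rho_0(s)\d s,\qquad M_j(r)=\int_r^\infty(s-r)^j\d\mu(s),\qquad Q_r=N-Z+\nu r .
$$
Thus $\int f\rho_0=\int sf(s)\d\mu(s)$ for radial $f$, and Newton's theorem says that
\begin{equation}\label{eq:newton}
r\varphi(r)=M_1(r)-Q_r .
\end{equation}

All moments of $\rho_0$ are finite. To see this, take $g=\min\{|x|,n\}^j$ in \eqref{eq:local1}, which gives $\int g^2(\varphi+j^2|x|^{-2})\rho_0\ge0$. By \eqref{eq:newton} the bracket is at most $-(N-Z)/(2|x|)$ outside a ball that does not depend on $n$, and we can let $n\to\infty$.

We have $M_j'=-jM_{j-1}$ and, by the Schwarz inequality, $M_j^2\le M_{j-1}M_{j+1}$. Let $r_\infty\in(0,\infty]$ be the supremum of the support of $\mu$. For $0<r<r_\infty$ we introduce the following functions of $r$:
$$
\ell=\frac{M_3}{M_2},\qquad m=\frac{M_2^2}{M_3},\qquad\theta=\frac{M_1M_3}{M_2^2},\qquad R=r+\frac{M_4}{M_3},
$$
$$
\kappa=\frac{r+\ell/2}{\ell^4},\qquad\xi=\Big(\frac m\kappa\Big)^{1/3}.
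$$
One may think of the electrons outside the ball of radius $r$ as a layer with thickness $\ell$, charge $m$ and mean radius $R$. The number $\xi$ compares the Coulomb energy of this layer with the kinetic energy required by the Pauli principle. Note that
\begin{equation}\label{eq:derivatives}
\theta\ge1,\qquad\ell'=2\theta-3,\qquad R'=3\Big(\frac{M_2M_4}{M_3^2}-1\Big)\ge0 .
\end{equation}

\begin{lemma}[Moment inequalities]\label{lem:ode}
Let $0<r<r_\infty$. For all $0\le\eps<1$,
\begin{equation}\label{eq:ode}
Q_r+\kappa\Big(1.05\,\eps\,\xi^2-\frac{\xi^3}9\Big)\le\frac{\eps R}{16(1-\eps)}+\Big(\frac94-\frac{3\eps}{16}\Big)\frac{r\theta}{\ell^2}+\Big(\frac94+\frac{5\eps}{16}\Big)\frac1\ell .
\end{equation}
Moreover, for all $0<s\le r$,
\begin{equation}\label{eq:mass}
\theta m\Big(1+\frac{\theta(r-s)}\ell\Big)\le Q_r+S(s).
\end{equation}
\end{lemma}

\begin{proof}
We have $M_1(s)\ge M_1(r)+(r-s)M_0(r)$, as well as $M_1(r)=\theta m$ and $M_0(r)\ge\theta^2m/\ell$. Hence \eqref{eq:mass} follows from \eqref{eq:newton}, Lemma~\ref{lem:pot} and $Q_s\le Q_r$.

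To prove \eqref{eq:ode}, let $\delta$ and $W$ be as in Lemma~\ref{lem:WLT}. Let $\zeta_n=\zeta(\cdot/n)$, where $0\le\zeta\le1$ is smooth, compactly supported and equal to $1$ near the origin. We combine \eqref{eq:local1} for $g=\zeta_n\delta^{3/2}$ with \eqref{eq:hydrogen} and with Lemma~\ref{lem:WLT} for $\gamma=\zeta_n\gamma_0\zeta_n$. Since all moments are finite, we may let $n\to\infty$. Using
$$
\int\delta\rho_0=rM_1+M_2,\qquad\int\frac{\delta^3}{|x|^2}\rho_0\le M_2,\qquad\int\delta^3\rho_0=RM_3,
$$
we obtain
\begin{equation}\label{eq:ode-pre}
\eps\Pi-\int\delta^3\varphi\rho_0\le\frac{\eps RM_3}{16(1-\eps)}+\Big(\frac94-\frac{3\eps}{16}\Big)rM_1+\Big(\frac94+\frac{5\eps}{16}\Big)M_2,
\end{equation}
where
$$
\Pi=\int\delta^3W\rho_0-\frac{2L}5\int_r^\infty\delta^3W^{5/2}s^2\d s .
$$

{\bf Potential term.} By \eqref{eq:newton},
$$
\int\delta^3\varphi\rho_0+Q_rM_3\le\int\delta^3M_1\d\mu=\frac12\iint t(1-t)\,\delta(s)^2\delta(s')^2\d\mu(s)\d\mu(s'),
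$$
where $t=e^{-|\sigma|}$ and $\sigma=\ln\delta(s)-\ln\delta(s')$. We use the identity
$$
9t(1-t)=2-2(1-t)(1-2t)^2-(t-7t^2+8t^3).
$$
The last bracket is a positive definite function of $\sigma$, since its Fourier transform is
$$
\frac2{1+p^2}-\frac{28}{4+p^2}+\frac{48}{9+p^2}=\frac{2(11p^4-7p^2+6)}{(1+p^2)(4+p^2)(9+p^2)}>0 .
$$
Its double integral is therefore non-negative, and we conclude that
\begin{equation}\label{eq:attraction}
\int\delta^3\varphi\rho_0\le\frac19M_2^2-Q_rM_3=\Big(\frac{\kappa\xi^3}9-Q_r\Big)M_3 .
\end{equation}

{\bf Kinetic term.} For $s>r$ we choose
$$
W(s)=\frac a{s\,\delta}\Big(1-\frac\delta h\Big)_+,\qquad h=\frac83\ell,\quad a>0 .
$$
Then $\int\delta^3W\rho_0\ge a(M_2-M_3/h)=\frac58aM_2$. With $w(t)=t^{1/2}(1-t/h)^{5/2}$ on $(0,h)$, we also have
$$
\int_r^\infty\delta^3W^{5/2}s^2\d s=a^{5/2}\int_0^hw(t)(r+t)^{-1/2}\d t .
$$
Now $\int w=\frac{5\pi}{128}h^{3/2}$ and $\int wt^{-1/2}=\frac27h$. By the reverse Minkowski inequality, the map $f\mapsto(\int wf^{-1/2})^{-2}$ is superadditive on positive functions. Hence
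$$
\int_0^hw(t)(r+t)^{-1/2}\d t\le\frac{5\pi}{128}h^{3/2}\,\tilde r^{-1/2},\qquad\tilde r=r+\Big(\frac{35\pi}{256}\Big)^2h\ge0.98\Big(r+\frac\ell2\Big).
$$
Thus $\Pi\ge\frac58aM_2-(48\sqrt3)^{-1}h^{3/2}\tilde r^{-1/2}a^{5/2}$. The optimal $a$ gives
\begin{equation}\label{eq:pauli}
\Pi\ge\frac9{64}\,432^{1/3}\,\frac{\tilde r^{1/3}M_2^{5/3}}\ell\ge1.05\,\kappa\xi^2M_3 ,
\end{equation}
where we used $M_2=m\ell$ and $M_3=m\ell^2$.

Inserting \eqref{eq:attraction} and \eqref{eq:pauli} into \eqref{eq:ode-pre} and dividing by $M_3$ proves \eqref{eq:ode}.
\end{proof}

\section{Proof of the ionization bound}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $N\ge Z+10$, so that $Q_r\ge10$ for all $r$. We move inwards from infinity and reach a contradiction at $r=0$.

\medskip\noindent
{\bf Step 1.} Let $\lambda(r)=(r+9)/8$. We show that
\begin{equation}\label{eq:step1}
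\ell(r)<\lambda(r)\quad\text{and}\quad R(r)\le r+1.4\lambda(r)\qquad\text{for }7\le r<r_\infty .
\end{equation}
The second inequality holds as soon as $\ell\le\lambda$ on $[r,r_\infty)$, because then
$$
M_4(r)=4\int_r^\infty M_3\le4\int_r^\infty\lambda M_2=\frac43\lambda(r)M_3(r)+\frac1{24}M_4(r).
$$

There is a sequence of radii tending to $r_\infty$ at which $\ell<\lambda$. If $r_\infty<\infty$, this follows from $\ell\le r_\infty-r$. If $r_\infty=\infty$ and $\ell\ge\lambda$ for all large $r$, then $(\ln M_3)'=-3/\ell\ge-24/(r+9)$ there. So $M_3$ decays at most like $r^{-24}$, contrary to the finiteness of all moments.

If \eqref{eq:step1} fails, there is therefore a point $r\ge7$ with $\ell(r)=\lambda(r)$ and with $\ell<\lambda$ immediately to its right. At such a point $\ell'\le\frac18$, and \eqref{eq:derivatives} gives $1\le\theta\le\frac{25}{16}$.

{\bf Case 1:} $r\ge12$. Here $\frac94r/\ell^2\le3.92$, $\frac94/\ell\le0.86$ and $(r-10)/\ell\ge0.76$. We use \eqref{eq:ode} with $\eps=0$ and \eqref{eq:mass} with $s=10$. Since $S(10)=70$, we get
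$$
Q_r\le3.92\,\theta+0.86+\frac{Q_r+70}{9\theta(1+0.76\,\theta)}.
$$
The coefficient of $Q_r$ on the right is less than one, so the inequality remains true with $Q_r$ replaced by $10$. The right side is then convex in $\theta$, less than $9.84$ at $\theta=1$, and less than $9.6$ at $\theta=\frac{25}{16}$. This is a contradiction. Hence $\ell<\lambda$ on $[12,r_\infty)$.

{\bf Case 2:} $7\le r<12$. By Case 1 we may take $r$ to be the largest point with $\ell=\lambda$, and then $R\le r+1.4\lambda$. We use \eqref{eq:ode} with $\eps=\frac34$. As $r/\lambda^2\le\frac{16}9$, its right side is at most
$$
\Big[\frac3{16}(r+1.4\lambda)+\frac{159}{64\lambda}\Big]+\frac{135}{64}\cdot\frac{16}9\cdot\frac{25}{16}<3.89+5.86<10 .
$$
Here we bounded the bracket, which is convex in $r$, by its values at $r=7$ and $r=12$.

Since $(9\cdot1.05\cdot\frac34)^3>356$, the left side of \eqref{eq:ode} is at least $Q_r-\frac19(m-356\kappa)_+$. Both $S$ and $\kappa=(r+\lambda/2)\lambda^{-4}$ decrease on $[7,12]$, and evaluation at the endpoints gives
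$$
\begin{array}{c|ccc}
r\in&[7,8]&[8,10]&[10,12]\\ \hline
356\kappa\ge&158&125&99\\
10+S\le&148&113&80
\end{array}
$$
By \eqref{eq:mass} with $s=r$, it follows that $m-356\kappa\le Q_r-10$. The left side of \eqref{eq:ode} is thus at least $10$. This contradiction proves \eqref{eq:step1}.

\medskip\noindent
{\bf Step 2.} For $r\le7$ with $r<r_\infty$ we have $R\le9.8$. If $r_\infty>7$, this follows from \eqref{eq:step1} and the monotonicity of $R$, and otherwise from $R\le r_\infty$. For these $r$, inequality \eqref{eq:ode} with $\eps=\frac45$ gives
\begin{equation}\label{eq:inner}
Q_r-2.45+\kappa f(\xi)\le2.1\frac{r\theta}{\ell^2}+\frac{2.5}\ell,\qquad f(\xi)=0.84\,\xi^2-\frac{\xi^3}9 .
\end{equation}

We claim that $\xi(r_0)<5$ for some $r_0\le7$ with $r_0<r_\infty$. If $r_\infty\le7$ this is clear, since $m\le N$ and $\ell\to0$ as $r\to r_\infty$. Otherwise we take $r_0=7$ and suppose that $\xi\ge5$ there. At this radius $\ell\le2$, so that
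$$
\kappa\ge\tfrac12,\qquad m\ge62.5,\qquad m\ell^2\ge218 .
$$
Write $Q_7=10+e$ with $e\ge0$. By \eqref{eq:mass} with $s=6$,
\begin{equation}\label{eq:at7}
\theta m(1+\theta/2)\le213.2+e .
\end{equation}
In particular, $m\le\frac23(213.2+e)\le6.6^3\kappa+\frac23e$. We have $f\ge4.6$ on $[5,6.6]$ and $f(\xi)\ge4.6-\frac19(\xi^3-6.6^3)$ for $\xi\ge6.6$. Therefore $\kappa f(\xi)\ge4.6\kappa-0.1e$, and \eqref{eq:inner} yields
\begin{align*}
14.7\,\theta&\ge\Big(7.55\,\ell^2+\frac{32.2}{\ell^2}\Big)+\Big(\frac{2.3}\ell-2.5\,\ell\Big)+0.9\,e\ell^2\\
&\ge31.1-3.85+0.9\,e\ell^2 .
\end{align*}
Thus $\theta\ge1.85+0.06\,e\ell^2$. The left side of \eqref{eq:at7} is then at least $1.925\,(115+13e)>221+e$. This contradiction proves the claim.

\medskip\noindent
{\bf Step 3.} We show that $\xi<5$ on $(0,r_0]$. If not, let $r<r_0$ be the largest point with $\xi=5$, so that $\xi'(r)\le0$. From $\xi^3=M_2\ell^3/(r+\ell/2)$ and \eqref{eq:derivatives} we compute
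$$
3\ell\,\frac{\xi'}\xi=4\theta-9-\frac{\ell(\theta-\frac12)}{r+\ell/2}.
$$
Hence $\theta(4r+\ell)\le9r+4\ell$, which implies $r\theta\le\frac94r+\frac7{16}\ell$. Since $f(5)>7.1$, inequality \eqref{eq:inner} gives
$$
7.55\le r\Big(\frac{4.725}{\ell^2}-\frac{7.1}{\ell^4}\Big)+\Big(\frac{3.42}\ell-\frac{3.55}{\ell^3}\Big).
$$
For all $\ell>0$ the first bracket is less than $0.79$ and the second is less than $1.3$. As $r\le7$, the right side is less than $6.9$, a contradiction.

\medskip\noindent
{\bf Step 4.} We let $r\to0$ in \eqref{eq:inner}. The moments $M_1,M_2,M_3$ have finite positive limits, and in the limit $\kappa=1/(2\ell^3)$ and $\xi\le5$. Thus
$$
\kappa f(\xi)\ge\Big(0.84-\frac59\Big)\kappa\xi^2\ge0.225\,\frac{m^{2/3}}\ell,
$$
and we obtain $7.55\,\ell+0.225\,m^{2/3}\le2.5$. Under this constraint the product $m\ell$ is largest when $7.55\,\ell=1$ and $m^{2/3}=\frac{20}3$. Consequently,
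\begin{equation}\label{eq:small}
\int|x|\rho_0=M_2(0)=m\ell<2.3 .
\end{equation}

It remains to show that the atom cannot be this small. Let $T=\Tr(-\Delta\gamma_0)$ and $b=N^{-1}\int|x|^{-1}\rho_0$. For $a>0$ the operator $-\Delta-a/|x|$ has the eigenvalues $-a^2/(4n^2)$ with multiplicity $n^2$. Since $0\le\gamma_0\le1$ and $N\ge10$,
$$
T-abN\ge-\frac{a^2}4\Big[\frac N9+\Big(1-\frac19\Big)+4\Big(\frac14-\frac19\Big)\Big]\ge-0.26\,\frac{a^2}4N .
$$
Optimizing in $a$ gives $T\ge b^2N/0.26$. On the other hand, \eqref{eq:local1} with $g=1$ and \eqref{eq:hydrogen} with $\eps=\frac45$ give $\frac45T\le ZbN+\frac14N$. Hence $3b^2\le Zb+\frac14$, and so $b\le(Z+1)/3\le N/3$. By the Schwarz inequality,
$$
\int|x|\rho_0\ge\frac Nb\ge3 .
$$
This contradicts \eqref{eq:small} and completes the proof.
\end{proof}

Finally, suppose that the electrons have $q$ spin states. By \cite{FLSS} the minimizer can be chosen of the form $\gamma\otimes1$, and (a)--(c) remain true. After rescaling lengths by $q$, the energy becomes $q^3$ times the spinless functional with nuclear charge $Z/q$, electron number $N/q$ and exchange term $q^{-1}X$. In the definition of $\cT$ we then replace $X$ by $q^{-1}X$ and $\frac1{16}$ by $\frac1{16q^2}$. Inequality \eqref{eq:hydrogen} and Lemmas~\ref{lem:ims} and~\ref{lem:local} hold as stated, and the rest of the proof uses nothing else about the exchange term. Therefore $N<Z+10q$.

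\end{document}
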